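\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\thick}{M_{\rm thick}}
\newcommand{\thin}{M_{\rm thin}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stability of Einstein metrics via a mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

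\begin{abstract}
Starting from a weighted integral estimate of Tian, we give a short proof of the stability theorems of Hamenst\"adt and J\"ackel. These state that a suitably almost hyperbolic metric is $C^{2,\alpha}$-close to an Einstein metric, with constants independent of the volume and, in dimension $3$, of the injectivity radius. The analysis of tubes and cusps is replaced by a mean value inequality on the universal cover, and the fixed point argument by a path of metrics with a moving gauge. In dimension $3$ the proof needs weaker hypotheses: any exponential rate of curvature decay in the thin part is sufficient, and no decay of derivatives of the curvature is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}
An approximate solution of the Einstein equation can often be deformed to an exact one. In negative curvature this has been done with the Ricci flow \cite{Ye93}, and with the inverse function theorem in the work of Anderson \cite{And06} and Bamler \cite{Bam12} on Dehn filling and of Fine and Premoselli \cite{FP20} on branched covers. The underlying infinitesimal rigidity goes back to Koiso \cite{Koi78}.

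For applications to $3$-manifolds one wants a statement whose constants do not depend on the volume. Building on an unpublished manuscript of Tian \cite{Tian}, Hamenst\"adt and J\"ackel \cite{HJ22} established two such statements, and used the second one for drilling, filling and effective hyperbolization. The purpose of this article is to give a short proof of both.

For a metric $g$ on an $n$-manifold we write $E(g)=\Ric(g)+(n-1)g$. The given metric is always called $\bar g$, and $r_x$ is the $\bar g$-distance from $x$. H\"older norms are defined in Section \ref{holder}. The first result is \cite[Theorem 1]{HJ22}.

\begin{theorem}[Stability with a lower injectivity radius bound]\label{thm1}
Given $n\geq 3$, $\alpha\in(0,1)$, $\Lambda\geq0$ and $\delta\in(0,2\sqrt{n-2})$, there are $\eps_0,C>0$ such that the following holds for $\eps\leq\eps_0$. Suppose that $(M,\bar g)$ is a closed Riemannian $n$-manifold with
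\begin{enumerate}[i)]
\item $|\sec+1|\leq\eps$;
\item $\inj(M,\bar g)\geq1$;
\item $|\nabla\Ric(\bar g)|\leq\Lambda$;
\item $\int_M e^{-(2\sqrt{n-2}-\delta)r_x}|E(\bar g)|^2\,d\vol\leq\eps^2$ for every $x\in M$.
\end{enumerate}
Then $M$ carries a metric $g_0$ with $E(g_0)=0$ and
\[
\|g_0-\bar g\|_{C^{2,\alpha}}\leq C\eps^{1-\alpha}.
\]
If in addition $E(\bar g)$ vanishes off a set $U$ and $\int_U|E(\bar g)|^2\,d\vol\leq\eps^2$, then
\[
|g_0-\bar g|_{C^{2,\alpha}}(x)\leq C\eps^{1-\alpha}e^{-(\sqrt{n-2}-\delta/2)\dist(x,U)}\quad\text{for every }x\in M.
\]
\end{theorem}

Condition ii) cannot simply be omitted \cite[Section 6]{HJ22}. In dimension $3$ it can be traded for decay of the curvature in the thin part. Fix a Margulis constant $\mu\leq1$ for $3$-manifolds with curvature in $[-4,-1/4]$, and put $\thin=\{\inj<\mu\}$ and $\thick=M\setminus\thin$.

\begin{theorem}[Stability in dimension $3$]\label{thm2}
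Given $\alpha\in(0,1)$, $\Lambda\geq0$, $\delta\in(0,2)$ and $\eta>0$, there are $\eps_0,C>0$ such that the following holds for $\eps\leq\eps_0$. Suppose that $(M,\bar g)$ is a complete Riemannian $3$-manifold with
\begin{enumerate}[i)]
\item $\vol(M,\bar g)<\infty$;
\item $|\sec(\pi)+1|\leq\eps e^{-\eta\dist(x,\thick)}$ for every $x\in M$ and every plane $\pi\subseteq T_xM$;
\item $|\nabla\Ric(\bar g)|\leq\Lambda$;
\item $\int_M e^{-(2-\delta)r_x}|E(\bar g)|^2\,d\vol\leq\eps^2$ for every $x\in\thick$.
\end{enumerate}
Then $M$ carries a hyperbolic metric $g_0$ with
\[
\|g_0-\bar g\|_{C^{2,\alpha}}\leq C\eps^{1-\alpha}.
\]
If in addition $\bar g$ is hyperbolic off a set $U$ and $\int_U|E(\bar g)|^2\,d\vol\leq\eps^2$, then
\[
|g_0-\bar g|_{C^{2,\alpha}}(x)\leq C\eps^{1-\alpha}e^{-(1-\delta/2)\dist(x,U)}\quad\text{for every }x\in\thick.
\]
\end{theorem}

Theorem \ref{thm2} contains \cite[Theorem 2]{HJ22}, the main result of that article. There one needs $\eta>2$, and the decay in ii) is also imposed on the first two derivatives of the curvature tensor. Condition iv) is assumed at all points of $M$, with an extra factor $e^{b\dist(x,\thick)}$, $b>1$, in front of the integral. The last estimate is obtained with $\dist(x,U\cup\partial\thick)$ in place of $\dist(x,U)$.

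The proof in \cite{HJ22} singles out a \emph{small part} of each tube and cusp. Outside of it, preimages in the universal cover are counted on level tori. Inside of it, one constructs hyperbolic model metrics, averages over tori to obtain a system of ODEs, splits off the \emph{trivial Einstein variations} of \cite{Bam12}, and concludes by compactness arguments. J\"ackel \cite{Jac23} lowered the decay rate to $\eta>1$ by adding a bootstrap argument to this scheme. In \cite{Jac25} he treated closed manifolds of dimension at least $4$ with hyperbolic thin part, again by counting preimages.

None of these constructions occurs below. Apart from local elliptic theory and comparison geometry, we only use that the fundamental group of a component of $\thin$ is elementary. We do not consider the technical variants \cite[Theorems 5.1 and 10.1]{HJ22} and \cite[Theorem 1.1]{Jac23}, which are phrased in terms of the norms or the small part belonging to that method.

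\subsection{Organization of the article and outline of the proofs}
The two theorems are proved together. Section \ref{setup} fixes the notation. Section \ref{integral} contains Koiso's inequality in the weighted form which \cite{HJ22} takes from Tian. As in Agmon's method \cite{Agm82}, it gives $L^2$-estimates for the linearized Einstein equation with weights $e^{-ar}$, $a<\sqrt{n-2}$. These control solutions within bounded distance of $\thick$. This part of the argument is Tian's.

Our first observation is that for $n=3$ the inequality is still useful at the limiting exponent $a=1$, where the square of the weight exactly cancels the volume growth of $\mathbb H^3$. On the universal cover it yields a \emph{mean value inequality}: the value of a solution at a point of the thin part is bounded by an average along the geodesic rays from that point. In Section \ref{rays} we show that only a small share of this average comes from points deep in the thin part. A uniform $C^0$-estimate follows in Section \ref{invert}.

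This estimate cannot be improved to a decay estimate, because a cusp has infinitesimal hyperbolic deformations of constant norm. The quadratic error terms in a fixed point argument therefore have no evident decay. Our second observation is that these terms can be avoided. In Section \ref{proofs} we construct metrics $g_t$ and vector fields $X_t$, $t\in[0,1]$, with
\[
E(g_t)+\tfrac12\Lie_{X_t}g_t+\tfrac s2(g_t-\bar g)=(1-t)E(\bar g).
\]
This is a continuous Newton method in the Bianchi gauge of \cite{Biq00,And06}, except that the gauge moves with the metric. The derivative of $g_t$ solves a linear equation whose right hand side is always $-2E(\bar g)$. By the Bianchi identity, $g_t$ inherits the curvature decay of $\bar g$, so the linear estimate applies along the entire path.

The term containing $s>0$ is a regularization of the kind used in \cite{UY86}. It makes the linear operator invertible on ordinary H\"older spaces even if $M$ has cusps. The final estimates do not depend on $s$, and we let $s\to0$ at the end.

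\section{The basic set-up}\label{setup}

\subsection{Notation}
In the situation of Theorem \ref{thm1} we put $\mu=\eta=1$, so that $\thick=M$. Thus in both cases $M$ has finite volume, and $n=3$ whenever $\thin\neq\emptyset$. Abbreviate
\[
\bar E=E(\bar g),\qquad a=\sqrt{n-2}-\tfrac\delta2,\qquad d=\dist_{\bar g}(\cdot,\thick),
\]
and define
\[
\psi=e^{-\sigma d},\qquad\text{where }\sigma=\min\{\eta(1-\alpha),\tfrac1{20}\}.
\]
Manifolds are connected. Functions and tensors on $M$ are lifted to the universal cover $\tilde M$ without change of notation.

\begin{convention}
A constant is \emph{universal} if it only depends on $n,\alpha,\Lambda,\delta,\eta$. The letter $C$ stands for universal constants, not always the same. Any further dependence is indicated, as in $C(D)$. We take $\eps_0$ smaller than various universal constants as we go.
\end{convention}

\subsection{H\"older norms}\label{holder}
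The cover $(\tilde M,\bar g)$ has infinite injectivity radius, bounded curvature and $|\nabla\Ric|\leq\Lambda$. By \cite{JK82,And90}, there is a universal $\rho\in(0,1/4)$ such that each ball $B(z,3\rho)\subseteq\tilde M$ carries a $2$-bilipschitz harmonic chart in which $\bar g_{ij}$ is universally bounded in $C^{2,\alpha}$. On smaller balls, the coordinate changes are universally bounded in $C^{3,\alpha}$.

For a tensor $T$ on $M$ and $j\leq2$, let $|T|_{C^{j,\alpha}}(z)$ be the H\"older norm of its components on $B(z,\rho)$, and let $\|T\|_{C^{j,\alpha}}$ be the supremum over $z$. Up to universal factors these are the norms of \cite{HJ22}. We write $C^{j,\alpha}$ for the Banach space of tensors of finite norm, and $B_z$ for the $\bar g$-ball of radius $1/2$ about $z$ in $\tilde M$.

Interpolation between $|\bar E|\leq C\eps e^{-\eta d}$ and $|\nabla\bar E|\leq\Lambda$ gives
\begin{equation}\label{Ebar}
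|\bar E|_{C^{0,\alpha}}\leq C\eps^{1-\alpha}\psi .
\end{equation}

\subsection{The Einstein equation}
We work with pairs $(g,X)$ consisting of a metric of class $C^{2,\alpha}$ and a vector field of class $C^{1,\alpha}$. Covariant derivatives, pointwise norms and integrals then refer to $g$, while $d$, $r_x$ and the H\"older norms still refer to $\bar g$. Put
\[
\|(g,X)\|=\|g-\bar g\|_{C^{2,\alpha}}+\|X\|_{C^{1,\alpha}},\qquad
\omega=\max_\pi|\sec_g(\pi)+1|+|X|+|\nabla X|.
\]
Then $\omega\leq C(\eps+\|(g,X)\|)$ for pairs of small norm. We only consider pairs for which $\|(g,X)\|$ is below a universal threshold, chosen so that $g$ is $2$-bilipschitz to $\bar g$ and $\omega\leq1/10$. The comparison theorems used below hold for such $C^2$-metrics.

\begin{definition}
Let $\eps_1>0$ and $s\in(0,1]$. The pair $(g,X)$ is \emph{$(\eps_1,s)$-admissible} if $\|(g,X)\|\leq\eps_1$ and $\omega\leq\eps_1(\psi+s)$.
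\end{definition}

Let $\Delta_L=\nabla^*\nabla+\mathcal R$ be the Lichnerowicz Laplacian of $g$ on symmetric $2$-tensors, and let $\beta_gk=-\operatorname{div}k+\frac12\nabla\tr k$ be the Bianchi operator, viewed as a vector field. We denote the Lie derivative by $\Lie$ and define
\[
L=L_{g,X}=\Delta_L+2(n-1)+\Lie_X .
\]
The derivative of $\Ric$ at $g$ in direction $k$ is $\frac12\Delta_Lk-\frac12\Lie_{\beta_gk}g$ \cite[Theorem 1.174]{Bes08}. Consequently, for a path of pairs,
\begin{equation}\label{variation}
\frac{d}{dt}\Big(E(g)+\tfrac12\Lie_Xg\Big)=\tfrac12L\dot g\qquad\text{provided that }\dot X=\beta_g\dot g .
\end{equation}

Put $S=E(g)+\frac12\Lie_Xg$. The identities $\beta_gE(g)=0$ and $\beta_g\Lie_Xg=\nabla^*\nabla X-\Ric(X)$ show that
\begin{equation}\label{bianchi}
\int\langle\nabla X,\nabla Y\rangle-\Ric(X,Y)=\int\langle2S-(\tr S)g,\nabla Y\rangle
\end{equation}
for all compactly supported Lipschitz vector fields $Y$ on $M$ or on $\tilde M$. In this weak form the equation passes from smooth pairs to all pairs by local approximation in $C^2\times C^1$.

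Fix $m_0=m_0(n)\geq1$ so large that the zeroth order operator $L+m_0-\nabla^*\nabla-\nabla_X$ has symmetric part at least $1$. In our charts, $L$ has principal part $-g^{ij}\partial_i\partial_j$, and both $L$ and \eqref{bianchi} have coefficients universally bounded in $C^{0,\alpha}$. The interior Schauder estimates for systems, in nondivergence and in divergence form \cite[Chapter 5]{GM12}, give for $0\leq m\leq m_0$ and $z\in\tilde M$
\begin{align}
|k|_{C^{2,\alpha}}(z)&\leq C\Big(\|k\|_{L^2(B_z)}+\sup_{B_z}|(L+m)k|_{C^{0,\alpha}}\Big),\label{schauder}\\
|X|_{C^{1,\alpha}}(z)&\leq C\Big(\|X\|_{L^2(B_z)}+\sup_{B_z}|S|_{C^{0,\alpha}}\Big).\label{schauderX}
\end{align}

\subsection{Depth and displacement}
We need two crude consequences of volume comparison for $\bar g$.

\begin{lem}\label{count}
Let $z\in\tilde M$.
\begin{enumerate}[i)]
\item If $d(z)\leq D$, then the projection $B_z\to M$ is at most $C(D)$-to-one.
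\item If $n=3$ and a nontrivial deck transformation moves $z$ by at most $\ell$, then $d(z)\geq\frac18\log(1/\ell)-C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be a point nearest to $z$ in the preimage of $\thick$. The balls of radius $\mu$ about the points of its orbit are disjoint. Hence at most $Ce^{2(n-1)R}$ deck transformations move $x$ by at most $R$. A deck transformation which identifies two points of $B_z$ moves $x$ by at most $2D+1$, and this shows i). The deck group is torsion free. So if $\tau$ is as in ii), then the powers $\tau^j$ with $0\leq j\leq1/\ell$ are distinct, and they move $x$ by at most $2d(z)+1$. Thus $1/\ell\leq Ce^{8d(z)}$.
\end{proof}

\section{Integral inequalities}\label{integral}

In this section, integrals are taken either all over $M$ or all over $\tilde M$, and $\varphi\geq0$ is a locally Lipschitz function on that space. The first lemma is Tian's weighted version of Koiso's inequality (compare \cite[Section 3.2]{HJ22}), with lower order terms added.

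\begin{lem}\label{energy}
Let $m\geq0$, $k\in C^{2,\alpha}$ and $f=(L+m)k$. If $\varphi$ and $|\nabla\varphi|$ are square integrable, then
\[
\int\big((n-2+m)\varphi^2-|\nabla\varphi|^2\big)|k|^2\leq\int\varphi^2|f||k|+C\int\omega\,(\varphi^2+|\nabla\varphi|^2)|k|^2 .
\]
\end{lem}

\begin{proof}
The tensors $k$ and $f$ are bounded. Multiplying $\varphi$ by cutoff functions whose gradients tend uniformly to zero, we may therefore assume that $\varphi$ has compact support. Put $u=\varphi k$. Integration by parts and the Ricci identity give Koiso's formula
\[
\int|\nabla u|^2+\tfrac12\langle\mathcal Ru,u\rangle=\int|\operatorname{div}u|^2+\tfrac12\sum_{i,j,l}(\nabla_iu_{jl}-\nabla_ju_{il})^2\geq0 .
\]
In constant curvature $-1$ we have $\mathcal Ru=-2nu+2(\tr u)g$, so in general $\frac12\langle\mathcal Ru,u\rangle\geq-(n+C\omega)|u|^2$. Hence
\[
\int\varphi^2\langle\Delta_Lk,k\rangle=\int|\nabla u|^2+\langle\mathcal Ru,u\rangle-|\nabla\varphi|^2|k|^2\geq-\int\big((n+C\omega)\varphi^2+|\nabla\varphi|^2\big)|k|^2 .
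\]
Moreover $|\Lie_Xk-\nabla_Xk|\leq2|\nabla X||k|$, and $\int\varphi^2\langle\nabla_Xk,k\rangle=-\frac12\int\operatorname{div}(\varphi^2X)|k|^2$. Thus $\int\varphi^2\langle\Lie_Xk,k\rangle$ is bounded in absolute value by the last term of the asserted inequality. Adding $(2(n-1)+m)\int\varphi^2|k|^2$ finishes the proof.
\end{proof}

The second lemma controls the vector field.

\begin{lem}\label{gauge}
Let $S=E(g)+\frac12\Lie_Xg$. If $\varphi$ is square integrable and $|\nabla\varphi|\leq\frac54\varphi$, then $\|\varphi X\|_{L^2}\leq C\|\varphi S\|_{L^2}$.
\end{lem}

\begin{proof}
As $X$ and $\nabla X$ are bounded, a cutoff argument allows us to take $Y=\varphi^2X$ in \eqref{bianchi}. We have $\langle\nabla X,\nabla Y\rangle=|\nabla(\varphi X)|^2-|\nabla\varphi|^2|X|^2$ and $-\Ric\geq\frac95g$. Since $\frac95-\frac{25}{16}>\frac15$, we obtain
\[
\int|\nabla(\varphi X)|^2+\tfrac15\varphi^2|X|^2\leq C\int\varphi|S|\,\big(|\nabla(\varphi X)|+\varphi|X|\big).
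\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Geodesic rays in the thin part}\label{rays}

Throughout this section $n=3$, the pair $(g,X)$ is $(\eps_1,s)$-admissible with $\eps_1\leq1/8$, and $x\in\tilde M$ is a point with $d(x)>0$. Geodesics, angles and distances are those of $g$. The function $d$ is $2$-Lipschitz for $g$, so $\log\psi$ is $2\sigma$-Lipschitz.

Let $(r,v)$ be polar coordinates about $x$, let $c_v(t)=\exp_x(tv)$, and let $dv$ be the round probability measure on the unit sphere in $T_x\tilde M$. We follow each ray until the integral of $\psi$ along it reaches $1/2$. That is, we define a function, a domain and a measure on this domain by
\[
I(c_v(r))=\int_0^r\psi(c_v(t))\,dt,\qquad\Omega=\{I<\tfrac12\},\qquad d\nu=\psi\,dr\,dv .
\]
Each ray carries mass at most $1/2$, and so $\nu(\Omega)\leq1/2$.

\subsection{Jacobi field estimates}
The first part of the next lemma uses the decay of angular derivatives in negative curvature, familiar from \cite{AS85}.

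\begin{lem}\label{jacobi}
The function $I$ is Lipschitz, and
\begin{enumerate}[i)]
\item $|\nabla I|\leq2\psi$ almost everywhere;
\item $d\vol_g\leq Ce^{(2+s/4)r}\,dr\,dv$ on $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The radial derivative of $I$ at $y=c_v(r)$ is $\psi(y)$. Let $J$ be a normal Jacobi field along $c_v$ with $J(0)=0$ and $|J(r)|=1$. As $\sec_g\leq-1/4$, Rauch comparison gives $|J(t)|\leq e^{-(r-t)/2}$ for $t\leq r$. The local Lipschitz constant of $\psi$ at $c_v(t)$ is at most $2\sigma e^{2\sigma(r-t)}\psi(y)$. So the derivative of $I$ in direction $J(r)$ is bounded by
\[
2\sigma\psi(y)\int_0^\infty e^{(2\sigma-1/2)u}\,du\leq\psi(y).
\]
This proves i).

Write $d\vol_g=4\pi j^2\,dr\,dv$. Along a ray we have $j(0)=0$, $j'(0)=1$, $j'\geq0$ and Bishop's inequality $j''\leq(1+\omega)j$. Thus $(j+j')'\leq(1+\omega)(j+j')$. Since $\omega\leq\eps_1(\psi+s)$, integration yields $j\leq e^{r+\eps_1(I+sr)}$, and ii) follows.
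\end{proof}

\subsection{Leaving the thin part}
The following proposition is the only place where the structure of the thin part enters.

\begin{prop}\label{escape}
For every $q>0$ there is $D=D(q)$, independent of $M$, $g$, $s$ and $x$, such that $\nu(\Omega\cap\{d>D\})\leq q$.
\end{prop}

\begin{proof}
\textbf{Step 1 (An invariant convex function):}
Let $W$ be the component of the preimage of $\thin$ which contains $x$. Let $\Gamma$ be generated by the deck transformations which move some point of $W$ by $\bar g$-distance less than $2\mu$. By the Margulis lemma \cite[Sections 7--10]{BGS85}, for the metric $\bar g$ the group $\Gamma$ either translates along a geodesic, or it is parabolic with a fixed point at infinity.

The identity $(\tilde M,\bar g)\to(\tilde M,g)$ is equivariant and bilipschitz. So $\Gamma$ fixes points $\xi_+,\xi_-$ in the ideal boundary for $g$, which are distinct in the first case and which we take to be equal in the second. Let $b_\pm$ be Busemann functions of $g$ at $\xi_\pm$, decreasing towards these points. An element $\tau\in\Gamma$ changes $b_\pm$ by additive constants. In the first case these constants are opposite, since $\tau$ preserves the geodesic from $\xi_-$ to $\xi_+$. In the second case they vanish, since $\dist(x,\tau^ix)=o(i)$. Therefore
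\[
b=\tfrac12(b_++b_-)
\]
is convex, $1$-Lipschitz and $\Gamma$-invariant.

\medskip
\textbf{Step 2 (Depth along a ray):}
Let $\vartheta\in(0,1)$, and let $c=c_v$ be a ray which makes an angle at least $\vartheta$ with both $\xi_+$ and $\xi_-$. Comparison with the law of cosines in curvature $-1/4$ gives
\[
e^{(b_\pm(c(u))-b_\pm(x))/2}\geq\cosh(u/2)-\sinh(u/2)\cos\vartheta\geq e^{u/2}\sin^2(\vartheta/2).
\]
Hence $b(c(u))\geq b(x)+u-C(\vartheta)$.

Suppose that $0\leq t\leq t'$ and $c([0,t'])\subseteq W$. The set $Z=\{b\leq b(c(t))\}$ is closed, convex and $\Gamma$-invariant. As $b(c(t))\leq b(x)+t$, we have
\begin{equation}\label{distZ}
\dist(c(u),Z)\geq u-t-C(\vartheta)\quad\text{for }u\geq t .
\end{equation}
The nearest point projection $P$ onto $Z$ commutes with $\Gamma$. In curvature at most $-1/4$, its local Lipschitz constant at $y$ is at most $1/\cosh(\frac12\dist(y,Z))\leq2e^{-\dist(y,Z)/2}$.

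We use this twice, with $z=P(c(t'))$. First, projecting $c([t,t'])$ and using \eqref{distZ} shows that $\dist(c(t),z)\leq C(\vartheta)$. Second, some nontrivial $\tau\in\Gamma$ moves $c(t')$ by at most $4$. Projecting the segment from $c(t')$ to $\tau c(t')$ shows that $\tau$ moves $z$ by at most $C(\vartheta)e^{-(t'-t)/2}$. Lemma \ref{count} ii), applied to $z$, now yields
\begin{equation}\label{depth}
d(c(t))\geq\tfrac1{16}(t'-t)-C(\vartheta).
\end{equation}

\medskip
\textbf{Step 3 (The measure of the deep points):}
By \eqref{depth} with $t=0$, the ray $c$ leaves $W$ at a finite first time $T$. Letting $t'\to T$ we find
\[
\int_0^T\psi(c(t))^{1/2}\,dt\leq C(\vartheta).
\]
Since $d(c(T))=0$, we have $d\leq2$ on $c([T,T+1])$. In particular $I(c(T+1))\geq e^{-2\sigma}>1/2$, so the ray has left $\Omega$ for good by time $T+1$. For $D\geq2$, the part of $c$ in $\Omega\cap\{d>D\}$ thus lies in $c([0,T])$. As $\psi\leq e^{-\sigma D/2}\psi^{1/2}$ there, it has mass at most $C(\vartheta)e^{-\sigma D/2}$.

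The directions excluded in Step 2 have measure at most $\vartheta^2$. Altogether
\[
\nu(\Omega\cap\{d>D\})\leq\vartheta^2+C(\vartheta)e^{-\sigma D/2}.
\]
Choose first $\vartheta$ and then $D$.
\end{proof}

\section{Invertibility of $L+s$}\label{invert}

For $s\in(0,1]$ and a symmetric $2$-tensor $f\in C^{0,\alpha}$ put
\[
\|f\|_*=\|f\|_{C^{0,\alpha}}+\sup_M\frac{|f|}{\psi+s}+\sup_{x\in\thick}\|e^{-ar_x}f\|_{L^2(M)} .
\]
As $M$ has finite volume, this norm is equivalent to $\|\cdot\|_{C^{0,\alpha}}$, with constants depending on $s$ and $\vol(M)$. The constants in the next result depend on neither.

\begin{prop}\label{linear}
There is a universal $\eps_1>0$ such that the following holds. Let $s\in(0,1]$, let $(g,X)$ be $(\eps_1,s)$-admissible, and let $m\in[s,m_0]$. Then $L+m\colon C^{2,\alpha}\to C^{0,\alpha}$ is invertible, and the solution of $(L+m)k=f$ satisfies
\begin{align}
\|k\|_{C^{2,\alpha}}&\leq C\|f\|_*,\label{global}\\
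|k|_{C^{2,\alpha}}(x)&\leq C\Big(\sup_{B_x}|f|_{C^{0,\alpha}}+\|e^{-ar_x}f\|_{L^2(M)}\Big)\quad\text{for }x\in\thick.\label{local}
\end{align}
\end{prop}

In \eqref{local}, $B_x$ is the ball about any lift of $x$. For the rest of this section, $g,X,s,m$ are as in the proposition with $\eps_1$ sufficiently small, $k\in C^{2,\alpha}$ is arbitrary, and $f=(L+m)k$.

\subsection{The mean value inequality}
We begin with the estimate at points deep in the thin part.

\begin{lem}\label{mean}
Let $n=3$. There is a universal $D_0>0$ such that for every $x\in\tilde M$ with $d(x)\geq D_0$, and with $\Omega,\nu$ as in Section \ref{rays},
\[
|k|^2(x)\leq C\Big(\int_\Omega|k|^2\,d\nu+\|k\|_{C^0}\|f\|_*+\|f\|_*^2\Big).
\]
\end{lem}

\begin{proof}
Write $t_+=\max\{t,0\}$ and $\lambda=1+s/4$. We apply Lemma \ref{energy} on $\tilde M$ with
\[
\varphi=w\cdot(1-2I)_+,\qquad\text{where }w=e^{-\lambda(r-1)_+}.
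\]
The function $\varphi$ vanishes outside of $\Omega$. On $\{r\leq1\}$ we have $I\leq e^{-\sigma(D_0-2)}$, so $\varphi\geq1/2$ there if $D_0$ is large. Lemma \ref{jacobi} shows that on $\Omega$
\begin{equation}\label{weight}
|\nabla\varphi|\leq\lambda\varphi\mathbf 1_{\{r>1\}}+4\psi w
\qquad\text{and}\qquad
w^2\,d\vol_g\leq Ce^{-sr/4}\,dr\,dv .
\end{equation}
In particular, $\varphi$ and $|\nabla\varphi|$ are square integrable.

Since $\lambda^2\leq1+3s/4$ and $\omega\leq\eps_1(\psi+s)$, the first part of \eqref{weight} gives on $\Omega$
\begin{align*}
|\nabla\varphi|^2&\leq(1+\tfrac34s)\varphi^2\mathbf 1_{\{r>1\}}+C\psi w^2,\\
\omega(\varphi^2+|\nabla\varphi|^2)&\leq C\eps_1s\varphi^2+C\psi w^2 .
\end{align*}
Recall that $n-2+m\geq1+s$. For small $\eps_1$ it follows that
\[
(n-2+m)\varphi^2-|\nabla\varphi|^2-C\omega(\varphi^2+|\nabla\varphi|^2)\geq\tfrac14\mathbf 1_{\{r\leq1\}}-C\psi w^2
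\]
on $\Omega$, where the constant on the left is the one from Lemma \ref{energy}. That lemma and the second part of \eqref{weight} now yield
\[
\int_{\{r\leq1\}}|k|^2\,d\vol_g\leq C\int_\Omega\big(\psi|k|^2+|f||k|\big)e^{-sr/4}\,dr\,dv .
\]
The first summand contributes at most $C\int_\Omega|k|^2\,d\nu$. For the second, use $|f|\leq(\psi+s)\|f\|_*$ and
\[
\int_\Omega(\psi+s)e^{-sr/4}\,dr\,dv\leq\tfrac12+4 .
\]
As $B_x\subseteq\{r\leq1\}$, the lemma follows from \eqref{schauder}.
\end{proof}

\subsection{The a priori estimate and surjectivity}

\begin{proof}[Proof of Proposition \ref{linear}]
\textbf{Step 1 (Points of bounded depth):}
Apply Lemma \ref{energy} on $M$ with $\varphi=e^{-ar_x}$. Here $|\nabla\varphi|^2\leq(a^2+C\eps_1)\varphi^2$, $a^2<n-2$ and $\omega\leq2\eps_1$. So for small $\eps_1$ we obtain
\[
\|e^{-ar_x}k\|_{L^2(M)}\leq C\|e^{-ar_x}f\|_{L^2(M)} .
\]
Let $z\in\tilde M$ with $d(z)\leq D$, and let $x\in\thick$ be nearest to its projection. By Lemma \ref{count} i), $\|k\|_{L^2(B_z)}\leq C(D)\|e^{-ar_x}k\|_{L^2(M)}$. Together with \eqref{schauder}, this proves \eqref{local} (take $D=0$), and it shows that
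\begin{equation}\label{shallow}
|k|\leq C(D)\|f\|_*\quad\text{on }\{d\leq D\}.
\end{equation}

\medskip
\textbf{Step 2 ($C^0$-estimate):}
We claim that $\|k\|_{C^0}\leq C\|f\|_*$. If $\thin=\emptyset$, this is \eqref{shallow}. Otherwise $n=3$. Given $q>0$, choose $D\geq D_0$ as in Proposition \ref{escape}. For a point $x$ with $d(x)>D$, splitting $\Omega$ into $\{d\leq D\}$ and $\{d>D\}$ gives
\[
\int_\Omega|k|^2\,d\nu\leq C(D)\|f\|_*^2+q\|k\|_{C^0}^2 .
\]
We use Lemma \ref{mean} at these points and \eqref{shallow} at all others, and find
\[
\|k\|_{C^0}^2\leq C_1q\|k\|_{C^0}^2+C\|k\|_{C^0}\|f\|_*+C(D)\|f\|_*^2
\]
with a universal constant $C_1$. Since $\|k\|_{C^0}$ is finite, the choice $q=1/(2C_1)$ proves the claim. Now \eqref{global} follows from \eqref{schauder}.

\medskip
\textbf{Step 3 (Surjectivity):}
By \eqref{global}, we have $\|k\|_{C^{2,\alpha}}\leq C(s,\vol(M))\|(L+m)k\|_{C^{0,\alpha}}$ uniformly in $m\in[s,m_0]$. By the method of continuity \cite[Theorem 5.2]{GT01}, it is enough to show that $L+m_0$ is onto.

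Let $f\in C^{0,\alpha}$. Exhaust $M$ by smooth compact domains, taking $M$ itself if it is closed. On each of them, the Dirichlet problem for $(L+m_0)k=f$ is Fredholm of index zero. At an interior maximum of $|k|^2$ we have $\langle\nabla^*\nabla k,k\rangle\geq0$ and $\langle\nabla_Xk,k\rangle=0$, and hence $|k|\leq|f|$ by the choice of $m_0$. So these problems are uniquely solvable, with solutions bounded by $\|f\|_{C^0}$. By \eqref{schauder}, a subsequence converges locally to a solution $k\in C^{2,\alpha}$ on $M$.
\end{proof}

\section{Proof of the stability theorems}\label{proofs}

For $s\in(0,1]$ and $t\in[0,1]$ we consider the equation
\begin{equation}\label{path}
E(g)+\tfrac12\Lie_Xg+\tfrac s2(g-\bar g)=(1-t)\bar E .
\end{equation}
We first show that its small solutions are automatically admissible. Let $\eps_1$ be the constant from Proposition \ref{linear}.

\begin{lem}\label{decay}
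There is a universal $\eps_2>0$ such that if $\eps^{1-\alpha}\leq\eps_2$, then every solution of \eqref{path} with $\|(g,X)\|\leq\eps_2$ is $(\eps_1,s)$-admissible.
\end{lem}

\begin{proof}
It suffices to show that $\omega\leq C\eps_2(\psi+s)$. This is clear if $\psi\equiv1$, so let $n=3$. By \eqref{path} and \eqref{Ebar}, the tensor $S=E(g)+\frac12\Lie_Xg$ satisfies
\[
|S|_{C^{0,\alpha}}\leq C\eps_2(\psi+s).
\]
Fix $x\in\tilde M$, let $r$ be the $g$-distance from $x$, and put $\varphi=e^{-5r/4}$. Since $\sec_g\geq-1.1$, the sphere of radius $r$ has area at most $Ce^{2.1r}$. Furthermore $\psi+s\leq e^{r/10}(\psi(x)+s)$. As $2.1+0.2<2.5$, the function $\varphi$ is square integrable, and
\[
\|\varphi S\|_{L^2(\tilde M)}\leq C\eps_2(\psi(x)+s).
\]
Lemma \ref{gauge} and \eqref{schauderX} give the same bound for $|X|_{C^{1,\alpha}}(x)$, and therefore for $|E(g)|(x)$. Finally, in dimension $3$ the plane normal to a unit vector $e$ has curvature $-1+\frac12\tr E(g)-E(g)(e,e)$.
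\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
\textbf{Step 1 (The path):}
Fix $s\in(0,1]$. Let $\mathcal O$ be the set of pairs with $\|(g,X)\|<\eps_2$ for which $L_{g,X}+s\colon C^{2,\alpha}\to C^{0,\alpha}$ is invertible. This operator depends smoothly on $(g,X)$. Hence $\mathcal O$ is open in $C^{2,\alpha}\times C^{1,\alpha}$, and
\begin{equation}\label{ode}
\dot g=-2(L_{g,X}+s)^{-1}\bar E,\qquad\dot X=\beta_g\dot g
\end{equation}
is a smooth ordinary differential equation on $\mathcal O$. By Lemma \ref{decay} and Proposition \ref{linear}, $\mathcal O$ contains every solution of \eqref{path} with $\|(g,X)\|<\eps_2$. In particular it contains $(\bar g,0)$.

Let $(g_t,X_t)$, $0\leq t<t_*$, be the maximal solution of \eqref{ode} starting at $(\bar g,0)$. By \eqref{variation}, the left hand side of \eqref{path} has derivative $\frac12(L+s)\dot g=-\bar E$ along it. So for $t\leq1$ the pair $(g_t,X_t)$ solves \eqref{path}, and it is therefore admissible.

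By \eqref{Ebar} and assumption iv) we have $\|\bar E\|_*\leq C\eps^{1-\alpha}$, independently of $s$. Thus \eqref{global} yields
\[
\|\dot g_t\|_{C^{2,\alpha}}+\|\dot X_t\|_{C^{1,\alpha}}\leq C\eps^{1-\alpha}\quad\text{for }t\leq1,\ t<t_* .
\]
Choose $\eps_0$ so that the right hand side is at most $\eps_2/2$. If $t_*\leq1$, then the path converges as $t\to t_*$ to a solution of \eqref{path} of norm at most $\eps_2/2$. This limit lies in $\mathcal O$, contrary to maximality. Hence $t_*>1$.

Denote the pair at time $1$ by $(g^s,X^s)$. Integrating the last estimate and \eqref{local} over $t\in[0,1]$, we obtain
\begin{align}
\|(g^s,X^s)\|&\leq C\eps^{1-\alpha},\label{final1}\\
|g^s-\bar g|_{C^{2,\alpha}}(x)&\leq C\Big(\sup_{B_x}|\bar E|_{C^{0,\alpha}}+\|e^{-ar_x}\bar E\|_{L^2(M)}\Big)\quad\text{for }x\in\thick.\label{final2}
\end{align}

\medskip
\textbf{Step 2 (The limit $s\to0$):}
By the Arzel\`a--Ascoli theorem, along some sequence $s\to0$ the pairs $(g^s,X^s)$ converge locally in $C^2\times C^1$. From now on $(g_0,X_0)$ denotes this limit. It satisfies \eqref{final1} and \eqref{final2}, so in particular $g_0$ is complete, and
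\[
E(g_0)+\tfrac12\Lie_{X_0}g_0=0 .
\]
Lemma \ref{gauge} on $M$, with $\varphi=1$, shows that $X_0=0$. Thus $E(g_0)=0$, which for $n=3$ means that $g_0$ is hyperbolic.

Now suppose that $\bar E$ vanishes off $U$ and that $\|\bar E\|_{L^2(M)}\leq\eps$. The first term in the bracket in \eqref{final2} is at most $C\eps^{1-\alpha}$, and it is zero if $\dist(x,U)>1$. The second term is at most $C\eps e^{-a\dist(x,U)}$. This proves the last assertion of both theorems.

\medskip
\textbf{Step 3 (Smoothness):}
So far $g_0$ is of class $C^{2,\alpha}$. It can be made smooth as follows. Decrease $\eps_0$ so that the argument also applies with $\alpha'=(1+\alpha)/2$. By uniqueness for \eqref{ode}, the paths do not depend on the exponent, and so $g_0$ is of class $C^{2,\alpha'}$. Its harmonic charts are of class $C^{3,\alpha'}$ and form a second smooth structure on $M$, for which $g_0$ is smooth \cite{DK81}. By mollification, the identity map from the given structure to the second one can be approximated in the strong $C^{3,\alpha}$-topology by smooth diffeomorphisms $F$. For a sufficiently good approximation, $F^*g_0$ is a smooth Einstein metric which satisfies the asserted estimates with $2C$ in place of $C$.
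\end{proof}

\end{document}
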